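\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Fl}{\mathscr{F}\!\ell}
\newcommand{\Iw}{\mathcal{I}}
\newcommand{\Ap}{\mathcal{A}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vs}{\varsigma}

\title[Sharp finiteness for affine Deligne-Lusztig varieties]{Sharp finiteness properties of affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
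Hamacher and Viehmann proved that an affine Deligne-Lusztig variety for a reductive group is locally of finite type, and that $J_b(F)$ has finitely many orbits on its irreducible components. We extend this to all smooth affine groups, under a boundedness condition which is also necessary. For reductive groups and any parahoric level, we bound the number of orbits, counting components of every dimension, by weight multiplicities of a dual group. The bound is optimal up to a factor depending only on the root system.
\end{abstract}
\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$ with uniformizer $\epsilon$. Write $L$ for the completed maximal unramified extension, $k$ for its residue field and $\sigma$ for the Frobenius. Let $\Gs$ be a smooth affine group scheme over $O_F$, and put $G=\Gs_F$ and $P=\Gs(O_L)$. For the moment $G$ need not be reductive or connected. Let $\Fl_\Gs=LG/L^+\Gs$ be the affine flag variety over $k$. If $F$ has characteristic $0$, all $k$-schemes are perfect and ``of finite type'' means ``perfectly of finite type''.

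Let $b\in G(L)$, with $\sigma$-conjugacy class $[b]$, and let $Z\subset LG$ be locally closed and stable under $\sigma$-conjugation by $P$. The affine Deligne-Lusztig variety $X_Z(b)$ is the reduced locally closed sub-ind-scheme of $\Fl_\Gs$ with
\[
X_Z(b)(k)=\{gP\mid g^{-1}b\sigma(g)\in Z(k)\}.
\]
The group $J_b(F)=\{g\in G(L)\mid g^{-1}b\sigma(g)=b\}$ acts on it. We write $n(Z,b)$ for the number of orbits on the set of all irreducible components.

\begin{theorem}\label{thmA}
For every smooth affine $\Gs$, the following are equivalent.
\begin{enumerate}
\item The subset $Z(k)\cap[b]$ of $G(L)$ is bounded.
\item $X_Z(b)$ is a scheme locally of finite type, and $n(Z,b)$ is finite.
\end{enumerate}
\end{theorem}

For reductive $G$ and bounded $Z$, assertion (2) is the main theorem of Hamacher and Viehmann \cite[Thm.~1.2]{HV}. Their proof gives no estimate for $n(Z,b)$. Our main result provides the optimal one.

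To state it, let $G$ be connected reductive and let $P$ be parahoric. Choose a $\sigma$-stable Iwahori subgroup $\Iw\subset P$. Its alcove $\af$ lies in the apartment $\Ap$ of a maximal $L$-split torus defined over $F$, taken in the reduced building. Let $\Wt$ be the Iwahori-Weyl group, $\ell$ its length function, and $\kappa$ the Kottwitz invariant of $\sigma$-conjugacy classes. We make $\Ap$ a vector space by choosing a special vertex $0$ of $\af$, hyperspecial if $G$ is unramified. The walls are then the hyperplanes $\{\alpha=i\}$, where $i\in\ZZ$ and $\alpha$ runs through a reduced root system $\Sigma$. Let $W$, $Q$ and $\Lambda$ be its Weyl group, coroot lattice and coweight lattice. The dominant chamber is the one containing $\af$.

The Frobenius acts on $\Ap$ by an element of $(\Lambda\rtimes W)\vs$, for a unique automorphism $\vs$ of the based root system. We denote the $\vs$-average of $\lambda\in\Ap$ by $\lambda^\diamond$. Let $N$ be the number of positive roots, $\rho$ their half-sum, and $r$ the number of $\vs$-orbits of simple roots. For dominant $\mu\in\Lambda$, let $V_\mu$ be the irreducible representation of highest weight $\mu$ of the simply connected complex group with root system $\Sigma^\vee$. For $\lambda\in\Lambda^\diamond$ put
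\[
m_\mu(\lambda)=\sum_{\eta\in\Lambda,\ \eta^\diamond=\lambda}\dim V_\mu(\eta).
\]

For $w\in\Wt$, let $\mu(w)\in\Lambda$ be the dominant conjugate of $w\sigma(0)$. Choose $x\in\Wt$ with a representative in $[b]$. The Newton point $\nu_b\in\Ap$ is the dominant conjugate of $\lim_i (x\sigma)^i(0)/i$. Let $\lambda_b$ be the element of $(x\sigma(0))^\diamond+Q^\diamond$ such that $\nu_b-\lambda_b$ has coordinates in $[0,1)$ in the basis of $\Ap^\vs$ formed by the averages of the simple coroots. For unramified $G$, the number $m_\mu(\lambda_b)$ is the multiplicity in the Chen-Zhu conjecture \cite[\S2.6]{ZZ}.

\begin{theorem}\label{thmB}
Let $G$ be connected reductive and let $P$ be parahoric.
\begin{enumerate}
\item Let $Z$ be a locally closed finite union of $P$-double cosets. Let $\max(Z)$ be the set of maximal elements, for the Bruhat order, among the $w\in\Wt$ with $\Iw w\Iw\subset Z$. Then
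\[
n(Z,b)\le C\sum_{w\in\max(Z)}m_{\mu(w)}(\lambda_b),
\]
where $C$ depends only on $\Sigma$.
\item Let $w\in\Wt$ satisfy $\kappa(w)=\kappa(b)$ and $\nu_b\le\mu(w)^\diamond$. Then there is $w'\in\Wt$ with $\mu(w')=\mu(w)$ such that, at Iwahori level,
\[
n(\Iw w'\Iw,b)\ge |W|^{-2}\,m_{\mu(w)}(\lambda_b).
\]
\end{enumerate}
\end{theorem}

The sum in (1) has a single term if $Z$ is a double coset or the closure of one. The conditions in (2) hold whenever $\Iw w\Iw$ meets $[b]$.

\begin{corollary}\label{cor}
There is a constant $C$ depending only on $\Sigma$ with the following properties.
\begin{enumerate}
\item If $Z$ is $\Iw w\Iw$ or its closure and $X_Z(b)\neq\emptyset$, then
\[
n(Z,b)\le C\,(1+\ell(w)-\langle2\rho,\nu_b\rangle)^{N-r}.
\]
The exponent is optimal for every $G$ and $b$: there are $c>0$ and $w_1,w_2,\dots$ with $\ell(w_i)=O(i)$ and $n(\Iw w_i\Iw,b)\ge c\,i^{N-r}$.
\item Let $G$ be unramified, let $[b]\in B(G,\mu)$, and let $Z=P\,\mathrm{Adm}(\mu)P$ be the $\mu$-admissible locus. Then $n(Z,b)\le C\,m_\mu(\lambda_b)$. If $P$ is contained in a hyperspecial subgroup, for instance if $P=\Iw$, then
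\[
m_\mu(\lambda_b)\le n(Z,b)\le C\,m_\mu(\lambda_b).
\]
\end{enumerate}
\end{corollary}

The varieties in (2) include those underlying Rapoport-Zink spaces with parahoric level for unramified groups. A constant is needed there: for $G=\GL_2$, $P=\Iw$, $\mu=(1,0)$ and $b=\mu(\epsilon)$ there are two orbits, while the multiplicity is $1$. We do not determine the exact value of $n(Z,b)$, and we do not prove a lower bound in (2) for the remaining parahoric subgroups.

Exact counts are known in several situations. At hyperspecial level, Nie \cite{Nie} and Zhou and Zhu \cite{ZZ} proved the Chen-Zhu conjecture: the top-dimensional components of $X_\mu(b)$ form $m_\mu(\lambda_b)$ orbits. These varieties are equidimensional, see \cite{Ta} and the references there. At Iwahori level equidimensionality fails. The top-dimensional components are then governed by the class polynomials of He \cite{He14}. Under regularity hypotheses they were counted by Schremmer \cite{Sch} and, in terms of Demazure modules for split groups, by Sadhukhan \cite{Sa}. He, Nie and Yu \cite{HNY} showed that there is at most one orbit for elements with finite Coxeter part. Theorem~\ref{thmB} needs no such hypotheses and includes the components of smaller dimension.

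Theorem~\ref{thmA} is deduced from the case of $\GL_h$ by showing that a certain orbit is closed. For Theorem~\ref{thmB} we use the reduction method of \cite{He14} to bound the number of orbits by a trace on the affine Hecke algebra. This trace counts closed folded galleries; such galleries were applied to affine Deligne-Lusztig varieties in \cite{GHKR} and \cite{MST}. Folding them once more, into a chamber, as Kapovich and Millson \cite{KM} do for geodesics, we obtain positively folded galleries in the sense of \cite{GL}. These are bounded by weight multiplicities. Closures of double cosets are treated by purity of the Newton stratification, in the manner of \cite{Vi} and \cite{MV}. The lower bounds come from the Chen-Zhu formula.

\section{Reduction to the general linear group}

In this section we prove Theorem~\ref{thmA}. There is a closed immersion of $\Gs$ into some $H=\GL_h$ with quasi-affine quotient, and it induces a locally closed immersion $\Fl_\Gs\to\Fl_H$; see \cite[\S1]{PR} and \cite[Prop.~1.20]{Zhu17}. For the representability of $\Fl_H$ in mixed characteristic see \cite{BS}.

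We use boundedness in the sense of \cite[\S1.1]{BLR}. Let $Y$ be a separated $L$-scheme of finite type with a finite affine open covering $(U_i)$. A subset of $Y(L)$ is bounded if it is a union of sets $E_i\subset U_i(L)$ such that every regular function on $U_i$ is bounded on $E_i$. This does not depend on the covering. It is preserved by images under morphisms and by preimages under closed immersions. A subset of $G(L)$ is bounded if and only if it lies in finitely many $H(O_L)$-double cosets.

The slope gradings of the isocrystals attached to $b$ and the representations of $G$ are functorial and compatible with tensor products. They therefore define a homomorphism from the slope protorus to $G_L$, as in \cite[\S4]{Ko}. Let $S$ be its image, a torus. Let $M\subset M'$ be the centralisers of $S$ in $G_L\subset H_L$. Both are smooth.

Let $J'$ be the automorphism group of the isocrystal $(L^h,b\sigma)$, an algebraic group over $F$. By the Dieudonn\'e-Manin classification $J'_L=M'$, and the Frobenius of $J'_L$ corresponds to $\mathrm{Int}(b)\circ\sigma$. This semilinear automorphism preserves $M=M'\cap G_L$. So the ideal of $M$ in $F[J']\otimes_FL$ is stable under $1\otimes\sigma$, and is thus defined over $L^\sigma=F$. We obtain a smooth closed subgroup $J\subset J'$ with $J_L=M$ and $J(F)=J_b(F)$.

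\begin{lemma}\label{closed}
The morphism $(J'/J)_L=M'/M\to Y:=H_L/G_L$ is a closed immersion.
\end{lemma}
\begin{proof}
It identifies $M'/M$ with an $M'$-orbit in the fixed locus $Y^S$, which is smooth and closed in $Y$. We apply Richardson's tangent space argument over an algebraic closure of $L$. For $y\in Y^S$, the orbit map $H\to Y$ at $y$ is smooth, because $G$ is smooth. It is $S$-equivariant for the conjugation action on $H$. Taking $S$-invariants is exact, so $\mathrm{Lie}\,M'\to (T_yY)^S=T_y(Y^S)$ is surjective. Hence all $M'$-orbits in $Y^S$ are open, and therefore all of them are closed.
\end{proof}

\begin{proposition}\label{domain}
For every bounded $B\subset G(L)$ there is a bounded $B'\subset G(L)$ such that $\{g\in G(L)\mid g^{-1}b\sigma(g)\in B\}\subset J_b(F)B'$.
\end{proposition}
\begin{proof}
For the group $H$ this is \cite[Prop.~5.1]{HV}, which goes back to Rapoport and Zink \cite{RZ}. So there is a bounded $B_1\subset H(L)$ such that each $g$ in question can be written as $j_g^{-1}c_g$ with $j_g\in J'(F)$ and $c_g\in B_1$. The elements $j_g$ and $c_g$ have the same image in $Y(L)$. By Lemma~\ref{closed}, the images of the $j_g$ form a bounded subset $E$ of $(J'/J)(F)$. As $F$ is locally compact, the closure $\overline E$ for the $\epsilon$-adic topology is compact.

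Since $J$ is smooth, the orbit map $J'\to J'/J$ at any $F$-point is smooth, hence open on $F$-points. The $J'(F)$-orbits in $(J'/J)(F)$ are therefore open and closed. So $\overline E$ lies in the orbit of the base point, and it is covered by the image of a compact open subset $B_2\subset J'(F)$. Thus $j_g\in B_2J(F)$, and we may take $B'=G(L)\cap B_2^{-1}B_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume (1). Choose a closed finite union $Z'$ of $H(O_L)$-double cosets containing $Z(k)\cap[b]$. Then $X_Z(b)$ is a locally closed sub-ind-scheme of $X_{Z'}(b)\subset\Fl_H$. By \cite[Thm.~1.2, Lemma~4.2]{HV}, the latter is covered by open subschemes $U$ of finite type, each contained in a finite union of Schubert varieties. Each $U\cap X_Z(b)$ is a locally closed subscheme of $U$. So $X_Z(b)$ is a scheme locally of finite type. By Proposition~\ref{domain}, its $k$-points are covered by the $J_b(F)$-translates of a Noetherian subspace. Such a subspace meets only finitely many irreducible components, and (2) follows.

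Assume (2). Every irreducible component has a quasi-compact dense open subset. This subset lies in a finite union of Schubert varieties of $\Fl_H$, and hence so does the component. As there are finitely many orbits, $X_Z(b)(k)\subset J_b(F)BP/P$ for some bounded $B\subset G(L)$. Then $Z(k)\cap[b]$ lies in the bounded set $(BP)^{-1}b\,\sigma(BP)$.
\end{proof}

From now on $G$ is connected reductive and $P$ is parahoric. The letters $C,C_1$ denote constants depending only on $\Sigma$, whose value may change from one statement to the next. We fix a Euclidean norm on $\Ap$ invariant under all automorphisms of $\Sigma$.

\section{Some properties of weight multiplicities}

We first show that a non-zero multiplicity controls all nearby ones. The argument is the one behind the sensitivity theorems of integer programming \cite{CGST}.

\begin{lemma}\label{nearby}
For every $c>0$ there is a constant $C(c)$, depending only on $c$ and $\Sigma$, with the following property. Let $\mu,\mu'\in\Lambda$ be dominant and let $\lambda,\lambda'\in\Lambda^\diamond$. If $\|\mu-\mu'\|\le c$, $\|\lambda-\lambda'\|\le c$ and $m_\mu(\lambda)\ne0$, then $m_{\mu'}(\lambda')\le C(c)\,m_\mu(\lambda)$.
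\end{lemma}
\begin{proof}
We use the string parametrisation \cite[\S1]{Li}, \cite[\S3]{BZ}. It indexes a weight basis of $V_\mu$ by the $a\in\ZZ^N$ which satisfy a fixed finite system of rational linear inequalities in $(\mu,a)$. The weight is a linear function of $(\mu,a)$. Hence there are an integral $e\times N$ matrix $A$ and an additive map $B\colon\Lambda\times\Lambda^\diamond\to\ZZ^e$ such that $m_\mu(\lambda)$ is the number of integral solutions of $Aa\le B(\mu,\lambda)$.

Put $B=B(\mu,\lambda)$, $B'=B(\mu',\lambda')$ and $\delta=\|B-B'\|_\infty$. Fix an integral $a_0$ with $Aa_0\le B$, and let $a'$ be integral with $Aa'\le B'$. It suffices to find an integral $a$ with $Aa\le B$ and $\|a-a'\|_\infty\le C\delta$.

Choose signs $\varepsilon_i$ with $\varepsilon_i(A(a_0-a'))_i\ge0$. The monoid of all $g\in\ZZ^N$ with $\varepsilon_i(Ag)_i\ge0$ for all $i$ is finitely generated, by Gordan's lemma. Fix generators for each of the $2^e$ choices of signs, and write $a_0-a'$ as a sum of generators. If $a$ is obtained from $a'$ by adding some of these summands, then $(Aa)_i$ lies between $(Aa')_i$ and $(Aa_0)_i$. So $a$ satisfies every row of $Aa\le B$ which $a'$ satisfies.

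Consider a row violated by $a'$. The excess is at most $\delta$. No summand increases this row, and all summands together remove the excess. Hence at most $\delta$ of them already remove it. Selecting such summands for each violated row gives the required $a$, with at most $e\delta$ summands.
\end{proof}

\begin{lemma}\label{growth}
Assume $m_\mu(\lambda)\ne0$, and let $2\rho^\vee$ be the sum of the positive coroots.
\begin{enumerate}
\item $m_\mu(\lambda)\le(1+\langle\rho,\mu-\lambda\rangle)^{N-r}$.
\item There is $c>0$ with $m_{\mu+2i\rho^\vee}(\lambda)\ge c\,i^{N-r}$ for all $i\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $V_\mu$ is a quotient of a Verma module, $m_\mu(\lambda)$ is at most the number of ways to write $\mu^\diamond-\lambda=\sum_{\alpha>0}a_\alpha(\alpha^\vee)^\diamond$ with integers $a_\alpha\ge0$. Each $a_\alpha$ is at most $\langle\rho,\mu-\lambda\rangle$. The coefficients of $r$ simple roots, one from each $\vs$-orbit, are determined by the others. This proves (1).

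The algebra $\bigoplus_\mu V_\mu$ of functions on the basic affine space is a domain. Multiplication by a suitable weight vector of $V_\mu$ thus gives $m_{\mu+2i\rho^\vee}(\lambda)\ge m_{2i\rho^\vee}(0)$. By Weyl's formula, $V_{2i\rho^\vee}$ has character $\prod_{\alpha>0}\sum_{|a|\le i}e^{a\alpha^\vee}$. So $m_{2i\rho^\vee}(0)$ is the number of points of $[-i,i]^N$ in a fixed sublattice of $\ZZ^N$ of rank $N-r$. This proves (2).
\end{proof}

\section{Folded galleries in the apartment}

Let $\Wh=\Lambda\rtimes W$, and write $\epsilon^\lambda$ for the translation by $\lambda$. Length and simple reflections are defined by $\af$. Let $\Hk$ be the real Hecke algebra with basis $(T_w)_{w\in\Wh}$ and relations
\[
T_wT_{w'}=T_{ww'}\ \text{ if }\ell(ww')=\ell(w)+\ell(w'),\qquad T_s^2=T_s+1\ \text{ for simple }s.
\]
This is the usual normalised Hecke algebra at the parameter $v>1$ with $v-v^{-1}=1$.

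Consider a ray $t\mapsto p-t\xi$ in $\Ap$ which is contained in no wall; we allow $\xi=0$. It defines an \emph{orientation}: the \emph{outer side} of a wall is the side not containing $p-t\xi$ for large $t$. For regular dominant $\xi$ we get the \emph{standard orientation}, whose outer sides are the $\{\alpha>i\}$ with $\alpha>0$.

The $s$-wall of $y\in\Wh$ is the wall between $y\af$ and $ys\af$. On the vector space with basis $([y])_{y\in\Wh}$ we put $[y]T_\omega=[y\omega]$ if $\ell(\omega)=0$, and
\[
[y]T_s=\begin{cases}[ys]+[y]&\text{if $y\af$ is on the outer side of the $s$-wall of $y$,}\\ [ys]&\text{otherwise.}\end{cases}
\]
This defines a right $\Hk$-module. Indeed, checking a relation on a basis vector involves finitely many walls. For these, the outer side is the side not containing some fixed alcove $y'\af$, and $[y]\mapsto T_{y'^{-1}y}$ turns our formulas into those of the regular representation. We write $\langle f,[y]\rangle$ for the coefficient of $[y]$ in $f$.

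For each $w\in\Wh$ fix a reduced expression $w=s_1\cdots s_l\,\omega$ with $\ell(\omega)=0$. A \emph{gallery of type $w$} is a sequence $(y_0,\dots,y_l)$ in $\Wh$ such that for each $j$ one of the following holds:
\begin{itemize}
\item $y_j=y_{j-1}s_j$;
\item $y_j=y_{j-1}$, and $y_{j-1}\af$ is on the outer side of the $s_j$-wall of $y_{j-1}$.
\end{itemize}
In the second case $j$ is a \emph{fold}. The gallery starts at $y_0$, ends at $y_l\omega$, and has \emph{weight} $y_l\omega(0)-y_0(0)$. Thus $\langle[y]T_w,[y']\rangle$ is the number of galleries of type $w$ from $y$ to $y'$.

\begin{lemma}\label{standard}
Let $w\in W\epsilon^\mu W$ with $\mu$ dominant, and use the standard orientation.
\begin{enumerate}
\item A gallery of type $w$ has at most $N$ folds.
\item At most $C\dim V_\mu(\eta)$ galleries of type $w$ start in $W$ and have weight $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
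(1) This is well known. Choose $p\in\af$ and $p'\in w\af$ with $p'-p$ regular. Put $g_j=y_j(s_1\cdots s_j)^{-1}$ and $d_j=g_j(p')-g_j(p)$. If $j$ is not a fold, then $d_j=d_{j-1}$. Let $j$ be a fold at the wall $\{\alpha=i\}$ with $\alpha>0$. Since the expression is reduced, $g_{j-1}(p)$ is on the outer side of this wall and $g_{j-1}(p')$ is not. So $\alpha(d_{j-1})<0$, and $d_j=s_\alpha d_{j-1}$. Hence the number of positive roots which are negative on $d_j$ drops at every fold.

(2) Let $\Theta_\eta=T_{\epsilon^{\eta_1}}T_{\epsilon^{\eta_2}}^{-1}$, where $\eta=\eta_1-\eta_2$ with $\eta_1,\eta_2$ dominant. Let
\[
\underline T_y=\sum_{y'\le y}v^{\ell(y')-\ell(y)}P_{y',y}(v^2)\,T_{y'}
\]
be the Kazhdan-Lusztig basis. The polynomials $P_{y',y}$ have non-negative coefficients and constant term $1$. Let $w_\mu$ and $w_0$ be the longest elements of $W\epsilon^\mu W$ and $W$. By theorems of Bernstein and Lusztig \cite[\S8]{Lu}, the element $\chi_\mu=\sum_\eta\dim V_\mu(\eta)\,\Theta_\eta$ is central and $\underline T_{w_\mu}=\chi_\mu\underline T_{w_0}$.

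For dominant $\eta$, a gallery of type $\epsilon^\eta$ starting at a translation crosses every wall towards the outer side, so it has no fold. Hence $[\epsilon^{\eta'}]\Theta_\eta=[\epsilon^{\eta+\eta'}]$ for all $\eta,\eta'\in\Lambda$. The $[\epsilon^{\eta'}]$ generate the module, and left translations commute with $\Hk$. It follows that
\[
[y]\chi_\mu=\sum_\eta\dim V_\mu(\eta)\,[\epsilon^\eta y]\qquad\text{for all }y\in\Wh.
\]
Now $\ell(w_\mu)-\ell(w)\le2N$, and every $T_{y}$ acts with non-negative coefficients. Therefore
\[
v^{-2N}\langle[y]T_w,[y']\rangle\le\langle[y]\underline T_{w_\mu},[y']\rangle=\sum_\eta\dim V_\mu(\eta)\,\langle[\epsilon^\eta y]\underline T_{w_0},[y']\rangle .
\]
The last coefficient is at most $2^N|W|$, and it vanishes unless $\eta=y'(0)-y(0)$. Summing over $y\in W$ and $y'\in\epsilon^\eta W$ gives (2).
\end{proof}

An element $x\in\Wh$ is \emph{straight} if $\ell(x\vs(x)\cdots\vs^{i-1}(x))=i\ell(x)$ for all $i$. A \emph{standard pair} $(u,x)$ consists of a straight $x$ and an element $u\in W_K$. Here $K$ is a set of simple reflections such that the group $W_K$ it generates is finite, $x$ is minimal in $W_Kx$, and $x\vs(K)x^{-1}=K$. We use the same terms for $(\Wt,\sigma)$.

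\begin{proposition}\label{trace}
Let $x\in\Wh$ be straight, and let $\nu_x$ be the dominant conjugate of $\lim_i(x\vs)^i(0)/i$. There is a function $\tr\colon\Wh\to\ZZ_{\ge0}$ with the following properties, for all $w\in\Wh$ and all simple reflections $s$.
\begin{enumerate}
\item If $\ell(sw\vs(s))=\ell(w)$, then $\tr(w)=\tr(sw\vs(s))$. If $\ell(sw\vs(s))=\ell(w)-2$, then $\tr(w)=\tr(sw)+\tr(sw\vs(s))$.
\item If $(u,x')$ is a standard pair and $x'$ is $\vs$-conjugate to $x$, then $\tr(ux')\ge1$.
\item If $w\in W\epsilon^\mu W$ with $\mu$ dominant, then
\[
\tr(w)\le C\sum_{\lambda\in\Lambda^\diamond,\ \|\lambda-\nu_x\|\le C_1}m_\mu(\lambda).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Construction.} Let $\phi=x\vs$, with linear part $\bar\phi$. Some power $\phi^i$ is a translation, say by $i\nu$, and $\bar\phi\nu=\nu$. As $x$ is straight, the alcoves $\af,\phi\af,\dots,\phi^i\af=\af+i\nu$ lie on a minimal gallery. So no wall whose root vanishes on $\nu$ separates two of them. For $p\in\af$, the barycentre of $p,\phi p,\dots,\phi^{i-1}p$ therefore lies on no such wall. Adding a generic multiple of $\nu$ gives a point $p_0$ on no wall at all, with $\phi(p_0)=p_0+\nu$. We replace $\phi$ by a $\Wh$-conjugate so that $p_0\in\af$. Then
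\begin{equation}\label{phi}
\phi(q)=\bar\phi q+\nu+(p_0-\bar\phi p_0)\qquad(q\in\Ap).
\end{equation}

Let $\Sigma_M$ be the set of roots vanishing on $\Ap^{\bar\phi}$, and let $W_M$ be its Weyl group. Choose $\xi\in\Ap^{\bar\phi}$ on which no other root vanishes, so close to $\nu$ that no root has opposite signs on $\xi$ and $\nu$. We use the orientation given by $p_0-t\xi$. It does not change if the ray is translated by a vector of $\Ap^{\bar\phi}$. So it is invariant under $\phi$, and under the group $\Gamma$ of translations by $\Lambda\cap\Ap^{\bar\phi}$.

Put $\Phi(y)=\phi y\vs^{-1}\in\Wh$. For a non-negative linear combination $f$ of the $T_w$, define
\[
\tr(f)=\sum_{y\in\Gamma\backslash\Wh}\langle[y]f,[\Phi(y)]\rangle,\qquad \tr(w)=\tr(T_w).
\]
All terms are non-negative. Finiteness will follow from (3).

\emph{Proof of (1).} By invariance of the orientation, $\langle[y]f,[z]\rangle=\langle[\Phi(y)]\vs(f),[\Phi(z)]\rangle$. Summing over pairs $(y,z)$ modulo $\Gamma$, we get
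\[
\tr(ff')=\sum\langle[y]f,[z]\rangle\,\langle[z]f',[\Phi(y)]\rangle=\tr(f'\vs(f)).
\]
If $sw<w$, then $\tr(w)=\tr(T_sT_{sw})=\tr(T_{sw}T_{\vs(s)})$, which gives both formulas. There remains the case that $sw>w$ and that $w'=sw\vs(s)$ has the same length as $w$. By the exchange condition, either $w'=w$ or $sw'<w'$. In the latter case we interchange $w$ and $w'$.

\emph{Proof of (2).} There is $y\in\Wh$ with $\Phi(y)=yx'$. Let $K$ belong to the standard pair and put $R=yW_K$. Then $Rx'=\Phi(R)$ is a coset of $W_{\vs(K)}$. There is a unique $z\in R$ such that $z\af$ is on the outer side of the $s$-wall of $z$ for every $s\in K$. Indeed, on the finitely many walls involved the orientation is defined by an alcove, and $z$ is the element of $R$ farthest from it. The corresponding element of $\Phi(R)$ is $\Phi(z)$.

For $s\in K$, the $s$-wall of $z$ is the $x'^{-1}sx'$-wall of $zx'$. It does not separate $z\af$ from $zx'\af$, because $sx'>x'$. By uniqueness $zx'=\Phi(z)$. Now $[z]$ occurs in $[z]T_u$, by folding at every step, and $[zx']$ occurs in $[z]T_{x'}$. As $T_{ux'}=T_uT_{x'}$, we get $\tr(ux')\ge1$.

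\emph{Proof of (3).} Let $D\subset\Ap$ be the set where all positive roots of $\Sigma_M$ are non-negative. For $q\in\Ap$ let $q^+$ be the point of $W_Mq\cap D$. The map $q\mapsto q^+$ does not increase distances. For $y\in\Wh$ let $y^+$ be the element of $W_My$ with $y^+\af\subset D$. Let $\xi'$ be the sum of $\xi$ and a small vector in the interior of $D$. It is regular, and the ray $-t\xi'$ defines a second orientation.

Call the walls $\{\alpha=0\}$ with $\alpha\in\Sigma_M$ \emph{central}. For $\alpha\notin\Sigma_M$, the outer side of $\{\alpha=i\}$ is determined by the sign of $\alpha(\xi)$, in the same way for both orientations. For $\alpha\in\Sigma_M$ and $i\ne0$, the outer side for the first orientation is the side not containing $0$, since $p_0\in\af$. Hence:
\begin{itemize}
\item on non-central walls, the first orientation is $W_M$-invariant;
\item on non-central walls meeting $D$, the two orientations agree;
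\item for the second orientation, every alcove in $D$ is on the outer side of every central wall.
\end{itemize}

Let $(y_j)$ be a gallery of type $w$ from $y_0$ to $\Phi(y_0)$ for the first orientation. We claim that $(y_j^+)$ is a gallery of type $w$ for the second one, whose folds include those of $(y_j)$. Write $y_{j-1}^+=ay_{j-1}$ with $a\in W_M$. If the $s_j$-wall of $y_{j-1}$ is central, then $y_j^+=y_{j-1}^+$, and this fold is allowed by the third point. Otherwise $y_j^+=ay_j$, and a fold remains allowed by the first two points. This proves the claim.

With $q=y_0(0)$, the weight of $(y_j^+)$ is $\phi(q)^+-q^+$. Let $\theta$ be the element of $W_M\bar\phi$ preserving $D$. It fixes $\xi$ and $\nu$, so it preserves the Weyl chamber containing $\xi'$. We have $(\bar\phi q+\nu)^+=\theta q^++\nu$, and \eqref{phi} gives
\[
\|\phi(q)^+-\theta q^+-\nu\|\le2\|p_0\|\le C_1.
\]
Thus the $\theta$-average of the weight is within $C_1$ of $\nu$.

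Choose $g\in W$ such that $g\xi'$ is dominant. Then $g\theta g^{-1}=\vs$ and $g\nu=\nu_x$. Apply $g$ and then a translation to $(y_j^+)$. We obtain a gallery for the standard orientation which starts in $W$ and whose weight $\eta$ satisfies $\|\eta^\diamond-\nu_x\|\le C_1$.

Finally we bound the number of galleries $(y_j)$, modulo $\Gamma$, which lead to a given result. The result has at most $N$ folds by Lemma~\ref{standard}(1). So there are at most $2^N$ possibilities for the set of folds of $(y_j)$. This set determines $y_0^{-1}\Phi(y_0)$, and hence determines $y_0$ up to the centraliser of $\phi$ in $\Wh$. In this centraliser $\Gamma$ has index at most $|W|$. The number in question is therefore at most $2^N|W|$, and (3) follows from Lemma~\ref{standard}(2).
\end{proof}

\section{Affine Deligne-Lusztig varieties}

The projection from the affine flag variety of $\Iw$ to that of $P$ is a fibration in flag varieties. It induces an equivariant bijection between the irreducible components of the two varieties attached to the same $Z$. So we may take $P=\Iw$ when computing $n(Z,b)$. We write $X_w(b)$ and $n(w,b)$ if $Z=\Iw w\Iw$, and $X_{\le w}(b)$ and $n({\le}w,b)$ if $Z$ is its closure. Put $\ell_b=\langle2\rho,\nu_b\rangle$.

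We recall the reduction method. See \cite{HN}, \cite[Thms.~2.3, 3.5, 3.7, 4.8]{He14}, \cite[\S\S1--2]{He16} and \cite[Prop.~3.3.1]{HZZ}, as well as the summary in \cite[\S2]{HNY}.
\begin{itemize}
\item[(R1)] The straight elements of $\Wt$ with a representative in $[b]$ exist, have length $\ell_b$, and are $\sigma$-conjugate to each other in $\Wt$.
\item[(R2)] By steps $w\mapsto sw\sigma(s)$ which do not increase the length, any element can be transformed into one which has minimal length in its $\sigma$-conjugacy class and is of the form $ux'$ for a standard pair $(u,x')$.
\item[(R3)] For such an element, $X_{ux'}(b)\ne\emptyset$ if and only if $x'$ has a representative in $[b]$. In that case it has dimension $\ell(u)$, and $J_b(F)$ is transitive on its irreducible components.
\item[(R4)] The following holds up to $J_b(F)$-equivariant universal homeomorphisms. If $\ell(sw\sigma(s))=\ell(w)$, then $X_w(b)$ equals $X_{sw\sigma(s)}(b)$. If $\ell(sw\sigma(s))=\ell(w)-2$, then $X_w(b)$ is the disjoint union of an open $\mathbb G_m$-bundle over $X_{sw}(b)$ and a closed $\mathbb A^1$-bundle over $X_{sw\sigma(s)}(b)$. Both bundles are Zariski locally trivial.
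\end{itemize}

Let $G^*$ be the unramified adjoint group over $F$ with root system $\Sigma$ and Frobenius action $\vs$. Its Iwahori-Weyl group is $\Wh$. For $w\in\Wt$ define $w^*\in\Wh$ by the equation $w\sigma=w^*\vs$ of maps on $\Ap$. Then $w^*\in W\epsilon^{\mu(w)}W$, and
\[
(sw)^*=sw^*,\qquad (w\sigma(s))^*=w^*\vs(s).
\]
Each coset of the affine Weyl group $W_a=Q\rtimes W$ is mapped bijectively onto a coset of $W_a$, preserving length and Bruhat order. In particular
\begin{equation}\label{length}
|\ell(w)-\langle2\rho,\mu(w)\rangle|\le N .
\end{equation}
Fix a straight $x$ as in (R1), and let $b^*\in G^*(L)$ represent $x^*$. Then $\nu_{b^*}=\nu_b$ and $\lambda_{b^*}=\lambda_b$.

We use the following known results for $G^*$. Recall that $[b^*]\in B(G^*,\mu)$ means $\kappa(b^*)=\kappa(\epsilon^\mu)$ and $\nu_b\le\mu^\diamond$.
\begin{itemize}
\item[(U1)] The variety $X_\mu(b^*)$ in the affine Grassmannian is non-empty if and only if $[b^*]\in B(G^*,\mu)$. Its top-dimensional components then form $m_\mu(\lambda_b)$ orbits, so that $m_\mu(\lambda_b)\ne0$. See \cite[\S2.5, Thm.~A]{ZZ} and \cite{Nie}.
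\item[(U2)] $\dim X_{w^*}(b^*)\le\frac12(\ell(w^*)+N-\ell_b)$. This follows from the bound by the virtual dimension, \cite[Thm.~2.30]{He16}.
\item[(U3)] A strictly increasing chain in $B(G^*,\mu)$ starting at $[b^*]$ has at most $\langle\rho,\mu-\nu_b\rangle+\frac12\mathrm{def}(b^*)$ steps; see \cite[Thm.~7.4]{Ch} and \cite[Thm.~3.4]{Vi}. Here $\mathrm{def}(b^*)=\mathrm{rk}_FG^*-\mathrm{rk}_FJ_{b^*}\le N$.
\end{itemize}

\begin{lemma}\label{transfer}
If $\kappa(w)=\kappa(b)$, then $X_w(b)$ and $X_{w^*}(b^*)$ have the same dimension and the same number of orbits of top-dimensional components. In particular, $X_w(b)\ne\emptyset$ implies $[b^*]\in B(G^*,\mu(w))$. It also implies $\ell(w)\ge\ell_b$.
\end{lemma}
\begin{proof}
By (R2) and (R4), both invariants are computed by the same recursion for $w$ and for $w^*$. The map $w\mapsto w^*$ preserves standard pairs. It also preserves minimality of the length, since by (R2) this is detected by the steps. By (R3) it remains to check, for straight $x'\in W_aw$, that $x'$ belongs to $[b]$ if and only if $x'^*$ belongs to $[b^*]$. The Kottwitz invariants agree on both sides. So by Kottwitz's classification, both conditions say that $x'$ has Newton point $\nu_b$ in $\Ap$.

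The second assertion now follows from (U1), and the last one from (R1)--(R4).
\end{proof}

\begin{proposition}\label{cells}
For all $w\in\Wt$ we have $n(w,b)\le C\,m_{\mu(w)}(\lambda_b)$.
\end{proposition}
\begin{proof}
Let $\tr$ be the function attached to $x^*$ by Proposition~\ref{trace}. We claim that $n(w,b)\le\tr(w^*)$. For the elements $ux'$ of (R2), this follows from (R1), (R3) and Proposition~\ref{trace}(2). A step preserving the length changes neither side. For a step lowering the length, every component of $X_w(b)$ is the closure of a component of one of the two bundles in (R4). Hence
\[
n(w,b)\le n(sw,b)+n(sw\sigma(s),b),
\]
while $\tr$ satisfies the corresponding equality. The claim follows by induction on $\ell(w)$.

We may assume $X_w(b)\neq\emptyset$. Then $m_{\mu(w)}(\lambda_b)\ne0$ by Lemma~\ref{transfer} and (U1). The sum in Proposition~\ref{trace}(3) has a bounded number of terms, and each $\lambda$ in it is at bounded distance from $\lambda_b$. Lemma~\ref{nearby} completes the proof.
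\end{proof}

Summing this estimate over all $w'\le w$ would not give the required bound for $X_{\le w}(b)$. The next two statements show that only boundedly many $w'$ contribute.

\begin{proposition}\label{generic}
If the generic point of an irreducible component of $X_{\le w}(b)$ lies in $X_{w'}(b)$, then $\ell(w)-\ell(w')\le3N$.
\end{proposition}
\begin{proof}
The assertion is topological, so we work with perfect schemes. Let $Z=\overline{\Iw w\Iw}$. For a class $[b']$, let $Z_{b'}\subset Z_{\le b'}$ be the loci where the $\sigma$-conjugacy class equals $[b']$, respectively is at most $[b']$. We need two known facts.
\begin{itemize}
\item[(N1)] $Z_{\le b'}$ is closed, and $Z_{b'}\to Z_{\le b'}$ is an affine open immersion. The solutions $g\in LG$ of $g^{-1}b'\sigma(g)=z$, for $z\in Z_{b'}$, form a pro-\'etale $J_{b'}(F)$-torsor over $Z_{b'}$. See \cite[Thm.~1.1]{Zhu25} and \cite[Thm.~I.2.1]{FS}; the affineness is a form of the purity theorem of de Jong-Oort and Vasiu.
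\item[(N2)] For a sufficiently deep congruence subgroup $\Iw'\subset\Iw$, the strata $Z_{b'}$ are preimages of strata $S_{b'}$ of $S=Z/\Iw'$, an irreducible scheme of finite type. The part of $S_b$ in $\Iw w'\Iw/\Iw'$ has codimension $\ell(w')-\ell_b-\dim X_{w'}(b)$ in $\Iw w'\Iw/\Iw'$. See \cite[Thms.~A.1, 2.23]{He16}.
\end{itemize}

Let $\zeta$ be the given generic point, and lift it to a geometric point $g_0$ of $LG$. Put $z_0=g_0^{-1}b\sigma(g_0)$. Let $Y$ be an irreducible component of $S_b$ containing the image of $z_0$. We first show that the generic point of $Y$ lies in $\Iw w'\Iw/\Iw'$.

Choose a pro-\'etale covering $U\to Z_b$ and a section $g\in LG(U)$ of the torsor in (N1). Lift $z_0$ to a geometric point $u_0$ of $U$. After multiplying $g$ by an element of $J_b(F)$ we have $g(u_0)=g_0$. As $U\to S_b$ is flat, $u_0$ has a generisation $u_1$ above the generic point of $Y$. The morphism $U\to X_{\le w}(b)$ defined by $g$ sends $u_0$ to $\zeta$. Since $\zeta$ has no proper generisation, it also sends $u_1$ to $\zeta$. Thus the image of $u_1$ in $Z$ lies in $\Iw w'\Iw$, as asserted. By (N2), Lemma~\ref{transfer} and (U2), we conclude that
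\begin{equation}\label{lower}
\codim_SY\ \ge\ \ell(w)-\ell_b-\dim X_{w'}(b)\ \ge\ \ell(w)-\tfrac12(\ell(w')+\ell_b+N).
\end{equation}

For an upper bound we construct irreducible closed subsets $S=S^0\supset S^1\supset\cdots$ containing $Y$. Let $[b_i]$ be the class at the generic point of $S^i$, and suppose $[b_i]\ne[b]$. By (N1) and flat descent, the open immersion $S^i\cap S_{b_i}\to S^i$ is affine. So its complement, which contains $Y$, has pure codimension one. Let $S^{i+1}$ be a component of the complement containing $Y$. Then $[b_{i+1}]<[b_i]$.

The process ends with $[b_d]=[b]$. As $Y$ is a component of $S_b$, we then have $S^d=\overline Y$, so $d=\codim_SY$. By Lemma~\ref{transfer}, the classes $[b_i^*]$ form a strict chain in $B(G^*,\mu(w))$. Hence (U3) and \eqref{length} give
\[
\codim_SY\le\tfrac12(\ell(w)-\ell_b)+N.
\]
Together with \eqref{lower} this proves the proposition.
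\end{proof}

\begin{lemma}\label{covers}
An element $w\in\Wt$ covers at most $2N$ elements in the Bruhat order.
\end{lemma}
\begin{proof}
A covered element has the form $s_Hw$, where $s_H$ is the reflection in a wall $H$ separating $\af$ from $w\af$. We show that $H$ is the first or the last separating wall in its direction.

Number the strips between consecutive walls of this direction so that $\af$ lies in strip $0$ and $w\af$ in strip $d>0$. The group generated by the reflections in these walls acts simply transitively on the strips. If $i-i'$ is odd, then strip $i$ is carried to strip $i'$ by a reflection. If moreover $|i'|<|i|$, this reflection lowers the length of every element whose alcove lies in strip $i$.

If $H$ is neither first nor last, then $s_Hw\af$ lies in a strip $i$ with $|i|\le d-3$ and $d-i$ odd. The moves $d\to d-1\to d-2\to i$ then show that $\ell(s_Hw)\le\ell(w)-3$.
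\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(1) The scheme $X_Z(b)$ is open in the union of the closed subschemes $X_{\le w}(b)$ with $w\in\max(Z)$. So it is enough to prove $n({\le}w,b)\le C\,m_{\mu(w)}(\lambda_b)$ when $X_{\le w}(b)\ne\emptyset$. For $w'\le w$ we have $\mu(w')\le\mu(w)$. Hence Lemma~\ref{transfer} gives $[b^*]\in B(G^*,\mu(w))$, and $m_{\mu(w)}(\lambda_b)\ne0$ by (U1).

By Propositions~\ref{generic} and~\ref{cells},
\[
n({\le}w,b)\le\sum_{w'}n(w',b)\le C\sum_{w'}m_{\mu(w')}(\lambda_b),
\]
where $w'$ runs through the elements $w'\le w$ with $\ell(w)-\ell(w')\le3N$. By Lemma~\ref{covers} there are at most $(2N+1)^{3N}$ of them. For each one, $\mu(w)-\mu(w')$ is a sum of positive coroots, and its pairing with $2\rho$ is at most $5N$ by \eqref{length}. So it is bounded, and Lemma~\ref{nearby} gives the assertion.

(2) Put $\mu=\mu(w)$. The hypotheses imply $[b^*]\in B(G^*,\mu)$. By (U1), the preimage of $X_\mu(b^*)$ in the affine flag variety of $G^*$ has $m_\mu(\lambda_b)$ orbits of top-dimensional components. It is the union of the $X_y(b^*)$ with $y\in W\epsilon^\mu W$. One of these therefore has at least $|W|^{-2}m_\mu(\lambda_b)$ orbits of top-dimensional components. Write $y=w'^*$ with $w'\in W_aw$, and apply Lemma~\ref{transfer}.
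\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) We have $\ell(w)\ge\ell_b$ by Lemma~\ref{transfer}. By \eqref{length} and the definition of $\lambda_b$,
\[
\langle\rho,\mu(w)-\lambda_b\rangle\le\tfrac12(\ell(w)-\ell_b+N)+r.
\]
So the upper bound follows from Theorem~\ref{thmB}(1) and Lemma~\ref{growth}(1). For optimality, note that $X_x(b)\ne\emptyset$, so that $[b^*]\in B(G^*,\mu(x))$. Apply Theorem~\ref{thmB}(2) to elements $w\in W_ax$ with $\mu(w)=\mu(x)+2i\rho^\vee$, and use Lemma~\ref{growth}(2) and \eqref{length}.

(2) Here $\sigma(0)=0$, and $m_\mu(\lambda_b)\ne0$ by (U1); we identify $\mu$ with its image in $\Lambda$. Let $W_P\subset\Wt$ be the finite Weyl group of $P$. Each $w\in\max(Z)$ is the longest element of a double coset $W_P\epsilon^{u\mu}W_P$ with $u\in W$. So there are at most $|W|$ such $w$. Since $W_P$ moves $0$ by a bounded distance, $\|\mu(w)-\mu\|$ is bounded. The upper bound follows from Theorem~\ref{thmB}(1) and Lemma~\ref{nearby}.

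If $P$ lies in a hyperspecial subgroup, then $X_Z(b)$ surjects onto the closed variety $X_{\le\mu}(b)$ in the affine Grassmannian, by the surjectivity of the change of level proved in \cite{HeKR}. So every component of $X_{\le\mu}(b)$ is dominated by a component of $X_Z(b)$. The open subscheme $X_\mu(b)$ has $m_\mu(\lambda_b)$ orbits of top-dimensional components by \cite{Nie} and \cite{ZZ}. This gives the lower bound.
\end{proof}

\begin{thebibliography}{CGST}
\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001).
\bibitem[BS]{BS} B. Bhatt, P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem[Ch]{Ch} C.-L. Chai, \emph{Newton polygons as lattice points}, Amer. J. Math. 122 (2000).
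\bibitem[CGST]{CGST} W. Cook, A. Gerards, A. Schrijver, \'E. Tardos, \emph{Sensitivity theorems in integer linear programming}, Math. Programming 34 (1986).
\bibitem[FS]{FS} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[GL]{GL} S. Gaussent, P. Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math. J. 127 (2005).
\bibitem[GHKR]{GHKR} U. G\"ortz, T. Haines, R. Kottwitz, D. Reuman, \emph{Affine Deligne-Lusztig varieties in affine flag varieties}, Compos. Math. 146 (2010).
\bibitem[HV]{HV} P. Hamacher, E. Viehmann, \emph{Finiteness properties of affine Deligne-Lusztig varieties}, Doc. Math. 25 (2020); arXiv:1902.07752.
\bibitem[He1]{He14} X. He, \emph{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. 179 (2014).
\bibitem[He2]{He16} X. He, \emph{Hecke algebras and $p$-adic groups}, Current Developments in Mathematics 2015, Int. Press, 2016.
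\bibitem[He3]{HeKR} X. He, \emph{Kottwitz-Rapoport conjecture on unions of affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem[HN]{HN} X. He, S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014).
\bibitem[HNY]{HNY} X. He, S. Nie, Q. Yu, \emph{Affine Deligne-Lusztig varieties with finite Coxeter parts}, arXiv:2208.14058.
\bibitem[HZZ]{HZZ} X. He, R. Zhou, Y. Zhu, \emph{Stabilizers of irreducible components of affine Deligne-Lusztig varieties}, J. Eur. Math. Soc.
\bibitem[KM]{KM} M. Kapovich, J. Millson, \emph{A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom. Dyn. 2 (2008).
\bibitem[Ko]{Ko} R. Kottwitz, \emph{Isocrystals with additional structure}, Compos. Math. 56 (1985).
\bibitem[Li]{Li} P. Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups 3 (1998).
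\bibitem[Lu]{Lu} G. Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983).
\bibitem[MST]{MST} E. Mili\'cevi\'c, P. Schwer, A. Thomas, \emph{Dimensions of affine Deligne-Lusztig varieties: a new approach via labeled folded alcove walks and root operators}, Mem. Amer. Math. Soc. 261 (2019).
\bibitem[MV]{MV} E. Mili\'cevi\'c, E. Viehmann, \emph{Generic Newton points and the Newton poset in Iwahori double cosets}, Forum Math. Sigma 8 (2020).
\bibitem[Nie]{Nie} S. Nie, \emph{Irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. 10 (2022).
\bibitem[PR]{PR} G. Pappas, M. Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008).
\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, \emph{A finiteness theorem in the Bruhat-Tits building: an application of Landvogt's embedding theorem}, Indag. Math. 10 (1999).
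\bibitem[Sa]{Sa} A. Sadhukhan, \emph{Irreducible components of affine Deligne-Lusztig variety in the affine flag variety}, arXiv:2611.23634.
\bibitem[Sch]{Sch} F. Schremmer, \emph{Affine Deligne-Lusztig varieties via the double Bruhat graph, I: Semi-infinite orbits}, Algebra Number Theory 19 (2025).
\bibitem[Ta]{Ta} Y. Takaya, \emph{Equidimensionality of affine Deligne-Lusztig varieties in mixed characteristic}, arXiv:2212.13499.
\bibitem[Vi]{Vi} E. Viehmann, \emph{On the geometry of the Newton stratification}, in: Shimura varieties, Cambridge Univ. Press, 2020; arXiv:1511.03156.
\bibitem[ZZ]{ZZ} R. Zhou, Y. Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. 8 (2020).
\bibitem[Zhu1]{Zhu17} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).
\bibitem[Zhu2]{Zhu25} X. Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.
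\end{thebibliography}
\end{document}
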